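\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{On the bi-Lipschitz embedding threshold for random point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in dimension $d\le3$, the size that a uniform sample of the cube must have in order to contain a bi-Lipschitz copy of an independent sample of $n$ points is $n(\log n)^{1+o(1)}$. Below this size the distortion diverges, and above it the distortion tends to $1$.

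The lower bound holds in every dimension. It shows that the minimum distortion between two samples of equal size is at least $(\log n)^{2/d-o(1)}$, and that a Poisson process admits no Lipschitz injection into an independent one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X_n$ and $Y_m$ be two independent sets, made respectively of $n$ and $m\ge n$ independent uniform points of $[0,1]^d$. We are interested in matching the points of $X_n$ to distinct points of $Y_m$ so that all mutual distances are approximately preserved.

\begin{definition}[Distortion]
Given two finite metric spaces $X,Y$ with $2\le\#X\le\#Y$, we set
\[
 c(X,Y)=\min\bigl\{\Lip(f)\Lip(f^{-1}):\ f:X\to Y\text{ injective}\bigr\},
\]
where $f^{-1}$ is defined on $f(X)$.
\end{definition}

Benjamini, Braverman, Tzalik and Zakharov \cite{BBTZ} asked how large the distortion between two independent samples of a metric measure space typically is. They solved the case of the interval: if $d=1$, then $c(X_n,Y_n)$ is $n^{2/3}$ up to powers of $\log n$, with high probability\footnote{That is, with probability tending to $1$ as $n\to\infty$.}. Their lower bound rests on the fact that a bijection of small distortion cannot move a point of the line very far, up to a reflection. This fails for $d\ge2$, where a point can travel around the others. In that case we are not aware of any result deciding whether $c(X_n,Y_n)$ stays bounded.

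The results on coarser notions of equivalence point towards boundedness. Basu and Sly \cite{BS} proved that two independent Poisson processes on the line are roughly isometric, a question studied by Peled \cite{Peled}. They also proved that a Bernoulli sequence has a Lipschitz embedding into an independent one, answering a question of \cite{GLR}; see \cite{BSS} for planar fields. In the opposite direction, there are separated nets that are not bi-Lipschitz equivalent to a lattice \cite{BK,McM}. This does not distinguish two random samples, since a fixed bad pattern appears in both.

We prove that the distortion is unbounded in every dimension. We then ask how many additional points the target needs in order to restore bounded distortion, and we determine the exponent of this threshold for $d\le3$.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $\varepsilon>0$ and $a_d=\max\{1,\frac{d+1}4\}$.
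\begin{enumerate}
\item If $n\le m\le n(\log n)^{1-\varepsilon}$, then $c(X_n,Y_m)\ge(\log n)^{\varepsilon/(2d)}$ with high probability.
\item If $m\ge n(\log n)^{a_d+\varepsilon}$, then with high probability there is $f:X_n\to Y_m$ such that
\[
 |f(x)-f(x')|=\bigl(\tfrac12+o(1)\bigr)|x-x'|\qquad\text{uniformly in }x,x'\in X_n .
\]
In particular $c(X_n,Y_m)=1+o(1)$.
\end{enumerate}
Hence, for $d=1,2,3$, the transition takes place at $m=n(\log n)^{1+o(1)}$.
\end{theorem}

The factor $\frac12$ serves only to keep the image away from the boundary. The first part of the theorem follows from a bound on the Lipschitz constant alone.

\begin{theorem}\label{thm:lower}
There is $c=c(d)>0$ such that, if $L=L(n)\ge1$ and
\[
 L^d\,\frac mn\le c\,\frac{\log n}{(\log\log n)^2},
\]
then with high probability no injection of $X_n$ into $Y_m$ is $L$-Lipschitz. In particular, with high probability,
\begin{equation}\label{eq:bijection}
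 c(X_n,Y_n)\ge\Bigl(c\,\frac{\log n}{(\log\log n)^2}\Bigr)^{2/d}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:poisson}
Let $X,Y$ be independent homogeneous Poisson processes on $\R^d$, with arbitrary positive intensities. Almost surely there is no Lipschitz injection of $X$ into $Y$. In particular $X$ and $Y$ are not bi-Lipschitz equivalent.

Moreover, let $L(R)$ be the infimum of those $L$ for which there is an $L$-Lipschitz injection of $X\cap[0,R]^d$ into $Y\cap[0,LR]^d$. If $d\le3$, then $\log L(R)/\log\log R\to1/d$ in probability as $R\to\infty$.
\end{corollary}

\begin{remark}
Two questions are not settled here. For $d\ge4$ we only place the exponent of the threshold between $1$ and $(d+1)/4$. Also, our construction needs $m\gg n$, so it gives no upper bound to go with \eqref{eq:bijection}. For $d=1$, that bound is of course far weaker than the one in \cite{BBTZ}.
\end{remark}

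Let us explain where the logarithm comes from. A very close pair of $X_n$ must go to a very close pair of $Y_m$, as already exploited in \cite{BBTZ}. If the partner may be taken anywhere, pairs cause no difficulty. However, a tight group of $k+1$ points has $k$ length scales, and about $(\log n)^{k-1}$ essentially different groups have the same probability. Thus $X_n$ contains a group whose expected number of occurrences is only $(\log n)^{-(k-1)}$. Enlarging the sample multiplies this number by $(m/n)^{k+1}$, and letting $k$ grow gives the threshold.

Most of the work goes into the converse. Groups of every degree of rarity have to be carried to suitable partners, so the identity must be perturbed at about $\log n$ scales, and a single point may feel all these perturbations. We use three devices.
\begin{itemize}
\item Rare groups lying close to each other are merged and moved together. Multiscale schemes of this kind appear in \cite{Gacs,BS,BSS}, and nearby close pairs are moved jointly in \cite{BBTZ}. To reach the sharp exponent we allow a larger strain near rarer groups.
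\item Each perturbation is chosen with gradient almost orthogonal, as a matrix, to the gradient already accumulated. The strains then add up in square, in the spirit of \cite{Nash}. This is needed for $d=3$.
\item Occasionally the nearest partner is unusually far. We do not bound this loss at each scale, but only its sum over the scales.
\end{itemize}

The lower bounds are proved in Section~\ref{sec:lower}. In Section~\ref{sec:clusters} we organize the source into clusters, and in Section~\ref{sec:copies} we find copies of the clusters in the target. The embedding is built in Section~\ref{sec:embedding}.

\subsection{Notation for constants}
Positive constants $c,C$ depend only on $d$ and $\varepsilon$ and may vary between occurrences. We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if also $B\lesssim A$. The integer $n$ is always large, and
\[
 K=\lceil\log_2n\rceil .
\]
The letter $P$ stands for a factor of the form $(\log K)^C$. Matrices carry the Hilbert--Schmidt product $\langle\cdot,\cdot\rangle$ and its norm.

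\section{Rare patterns and the lower bound}\label{sec:lower}

The argument uses only a first moment bound on the target, so we state it in a form that covers both samples and Poisson processes.

\begin{proposition}\label{prop:lower}
Let $X$ be a Poisson process of unit intensity in a cube of volume $n$. Let $Y$ be an independent point process such that, for all $k$ and $r_1,\dots,r_k>0$, the expected number of tuples $(y_0,\dots,y_k)$ of distinct points of $Y$ with $|y_i-y_0|\le r_i$ is at most $nK\prod_{i=1}^k(\Lambda r_i^d)$.

If $\Lambda\le c(d)K/(\log K)^2$, then with high probability there is no $1$-Lipschitz injection of $X$ into $Y$.
\end{proposition}

\begin{proof}
Let $k=\lceil\log K\rceil$. A \emph{profile} of weight $h$ is a sequence of integers $1\le j_1<\dots<j_k$ with sum $h$. If $h\ge K/(2d)$, the number of profiles is at least
\[
 \frac1{k!}\binom{h-k(k-1)/2-1}{k-1}\ge M:=\Bigl(\frac{cK}{k^2}\Bigr)^{k-1}.
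\]
Let $h$ be the largest integer with $n2^{-d(h+k)}M\ge K$. Since $M\ge K2^{dk}$, we do have $h\ge K/(2d)$.

Say that a unit cube $p+[0,1]^d$ carries a given profile if it contains exactly $k+1$ points of $X$, and these can be labelled so that
\[
 x_0\in p+[0,\tfrac12]^d,\qquad x_i-x_0\in(2^{-j_i-1},2^{-j_i}]^d\quad(1\le i\le k).
\]
The points determine both the labelling and the profile. Hence these events are disjoint for different profiles, and each has probability $e^{-1}2^{-d}2^{-d(h+k)}$. There are at least $n/2$ disjoint unit cubes. With probability at least $1-e^{-cK}$, one of them therefore carries a profile of weight $h$.

Condition on $X$ and fix such a cube. A $1$-Lipschitz injection produces distinct points of $Y$ with $|y_i-y_0|\le\sqrt d\,2^{-j_i}$. By the maximality of $h$, the expected number of such tuples is at most
\[
 nK(C\Lambda)^k2^{-dh}\le\frac{K^2(C\Lambda)^k}{M}\le K^3\Bigl(\frac{C\Lambda k^2}{K}\Bigr)^k .
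\]
This tends to zero as soon as $C\Lambda k^2/K\le e^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} and of Theorem~\ref{thm:main}(1)]
Dilate $X_n$ by $(n/2)^{1/d}$ and $Y_m$ by $(n/2)^{1/d}/L$. With high probability the first set contains, under the usual coupling, a unit Poisson process in a cube of volume $n/2$. The second satisfies the assumption of Proposition~\ref{prop:lower}, with $n/2$ in place of $n$ and $\Lambda=CL^dm/n$. This proves the first assertion of Theorem~\ref{thm:lower}. Applying it to a bijection and to its inverse gives \eqref{eq:bijection}.

Finally, $\diam X_n\ge\sqrt d/2$ with high probability. Then $\Lip(f^{-1})\ge1/2$ for every injection $f$ of $X_n$ into the cube, and Theorem~\ref{thm:main}(1) follows.
\end{proof}

\section{The hierarchy of clusters}\label{sec:clusters}

We turn to Theorem~\ref{thm:main}(2). We may assume that $\varepsilon\le1/2$ and $m=\lceil n(\log n)^{a_d+\varepsilon}\rceil$. Let $N=(m/2)^{1/d}$. We can couple $Y_m$ with a unit Poisson process $Y$ on $\R^d$ so that $Y\cap[0,N]^d\subseteq NY_m$ with high probability. Let $X$ be the image of $X_n$ under the homothety of $[0,1]^d$ onto $[N/4,3N/4]^d$. It is enough to find, with high probability, a map
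\begin{equation}\label{eq:goal}
 f:X\to Y\qquad\text{with}\qquad\Lip(f-\id)=o(1),\quad\max|f-\id|=o(N).
\end{equation}

The density of $X$ is $\theta=2^{d+1}n/m\approx K^{-a_d-\varepsilon}$. Set $D=(d+1)/2$ and $t=\lceil20\log_2K\rceil$. Choose $\sigma$ and $r=2^{j_0}$ among the integer powers of $2$, and $\delta$ among the integer powers of $4$, so that
\[
 \sigma\approx1/\log K,\qquad r^d\approx K^{1+\varepsilon/2},\qquad\delta^{-D}\approx K^{D+\varepsilon/2}.
\]
Since $2a_d=D+(2-D)_+$, we have
\begin{equation}\label{eq:small}
 \theta r^d\lesssim K^{-\varepsilon/2},\qquad\theta^2\delta^{-D}K^{(2-D)_+}\lesssim K^{-3\varepsilon/2}.
\end{equation}
The second inequality is what forces $a_d>1$ when $d\ge4$.

Join two points of $X$ if their distance is at most $r$, and call \emph{grains} the connected components. A grain is \emph{easy} if it has at most $k_0=\lceil4(a_d+1)/\varepsilon\rceil$ points and their mutual distances exceed $1$. The other grains, and their points, are \emph{hard}. Easy grains are set aside until the end of the paper. With high probability all distances in $X$ exceed $2^{-2K}$, and we assume this from now on.

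\subsection{The construction}
A \emph{box} is a set $W=\prod_i[-s_i,s_i]$, and we write $|W|=\prod_is_i$. For $j\ge j_0$ let $v_j=\delta^D2^{dj}$. For $1\le\tau\le1/\delta$, let $W_j(\tau)$ be the box with half-sides
\begin{gather*}
 s_1=\max\{\sigma,\tau\delta2^j\},\\
 s_2=\dots=s_d=\max\Bigl\{\sigma,\min\bigl\{(\tau\delta)^{1/2}2^j,(\tau^Dv_j/\sigma)^{1/(d-1)}\bigr\}\Bigr\}.
\end{gather*}
Distinguishing whether $\tau\delta2^j\ge\sigma$ or not, one finds
\begin{equation}\label{eq:volume}
 |W_j(\tau)|=\max\{\sigma^d,\tau^Dv_j\}.
\end{equation}
These are the displacements that we can afford at scale $2^j$. The relative displacement is $\tau\delta$ in one direction and $\sqrt{\tau\delta}$ in the others.

We define families $\CC_j$ of disjoint sets of hard points, called \emph{clusters}. Distinct members of $\CC_j$ will be at distance larger than $2^j$. Each cluster $C$ has a number of \emph{pieces} $\nu(C)$ and a \emph{height} $H(C)$. The height is a power of $2$, and represents the volume to be searched in order to find a copy of $C$ in $Y$.

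For $j\le-2K$, the family $\CC_j$ consists of the hard points, viewed as singletons with $H=\nu=1$. Given $\CC_j$ with $j\ge-2K$, call two of its members \emph{neighbours} if their distance is at most $2^{j+1}$, and perform the following two operations.

\smallskip
\emph{Release.} This is done only if $j\ge j_0$. The \emph{rarity} of $C\in\CC_j$ is the integer $T_j(C)=\log_2(H(C)/v_j)$. Let $\tau_j(C)$ be the largest power of $4$ not exceeding
\[
 \min\Bigl\{K,\ \max\bigl\{1,\ T_j(C'):\ C'=C\text{ or }C'\text{ is a neighbour of }C\bigr\}\Bigr\}.
\]
We \emph{release}, that is remove, all the clusters with
\begin{equation}\label{eq:release}
 2^{T_j(C)}\le\tau_j(C)^{D-1}.
\end{equation}

\emph{Merging.} Split the remaining clusters into connected components for the neighbour relation. A component with one member passes unchanged to $\CC_{j+1}$. A component $C_1,\dots,C_q$ with $q\ge2$ gives the new cluster $C=\bigcup_iC_i\in\CC_{j+1}$, \emph{formed at level $j$}, with \emph{children} $C_i$. We number the children so that $C_1$ has the largest height and $C_2$ is a neighbour of $C_1$.

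The \emph{window} $W(C_i)$ is $W_j(\tau_j(C_i))$ if $j\ge j_0$, and the cube of half-side $\sigma\min\{1,2^j\}$ if $j<j_0$. The pieces of $C$ are the members of $\CC_{j-t}$ contained in $C$. We set
\begin{equation}\label{eq:height}
 w(C_i)=\min\{H(C_i),|W(C_i)|\},\qquad H(C)=\Gamma(C)\,H(C_1)\prod_{i=2}^q\frac{H(C_i)}{w(C_i)}.
\end{equation}
Here $\Gamma(C)$ is the smallest power of $2$ which is at least $2^q\nu(C)^{d+3}(\log K)^{\gamma}$. The constant $\gamma=\gamma(d)$ is fixed in Lemma~\ref{lem:fit}.

\smallskip
The \emph{subclusters} of $C$ are $C$ itself, its children, their children, and so on down to the singletons. Every cluster is eventually merged or released, and the level at which this happens is its \emph{exit level}. The following facts are immediate.
\begin{itemize}
\item A cluster is at least as high as its subclusters.
\item At a level $j\ge j_0$, released clusters have $T_j\le D\log_2K$, and the others have $T_j\ge1$.
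\item Every $C\in\CC_j$ satisfies $\diam C\le2^j\#C$. If $C$ is formed at level $j$, then $\diam C\le2^{j+1}\#C$.
\item All the half-sides of $W_j(\tau)$, and of any window at level $j$, lie between $2^j/K^2$ and $2^j$.
\end{itemize}

\subsection{Size and height of the clusters}
The next statement contains all that we need about the law of $X$.

\begin{proposition}\label{prop:clusters}
With high probability every cluster has at most $K$ points and height at most $H_*=N^d\theta^2K^\varepsilon$. In that case $\CC_j$ is empty unless $2^j\lesssim NK^{-\varepsilon/(2d)}$. In particular only $O(K)$ levels occur in the construction.
\end{proposition}

\begin{proof}
If $j>j_0$ and $\CC_j\ne\emptyset$, some cluster was not released at level $j-1$, so its height exceeds $v_{j-1}$. Hence the second assertion follows from the first and from \eqref{eq:small}.

The members of $\CC_{j_0}$ are the hard grains. Call a cluster \emph{admissible} if it is a union of grains, and all its proper subclusters that are unions of grains have height at most $H_*$. If the first assertion fails, it fails for a union of grains, and by taking a minimal one it fails for an admissible cluster. We claim that the expected number of admissible clusters with $k\ge2$ points and height $H$ is at most
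\begin{equation}\label{eq:count}
 \frac{N^d\theta^2}{H}\,P^kK^{-\varepsilon(k-2)/4}.
\end{equation}
The sum of \eqref{eq:count} over all $k$ and all dyadic $H>H_*$ is $O(P^2K^{-\varepsilon})$. Its sum over $k>K$ and all dyadic $H\ge1$ is at most $N^dK^{-cK}$. Both tend to zero, so it remains to prove the claim.

\smallskip
\emph{Step 1: the volume of a hierarchy.} Consider the tree of subclusters. For an internal vertex $B$, let $q_B$ be its number of children and $j_B$ the level at which it is formed. The points of $B$ are connected by segments of total length at most $2^{j_B}\ell_B$, where
\[
 \ell_B=\sum_{B'}(q_{B'}-1)2^{j_{B'}+1-j_B}
\]
and $B'$ runs over the internal vertices below or equal to $B$. The ancestors of a vertex have distinct levels, so $\sum_B\ell_B\le4k$.

We order the children of each vertex, starting from the bottom. Represent each child by its first leaf, and list the representatives $p_1,\dots,p_{q_B}$ as they are met by a tour around the connecting segments. Then $\sum_i|p_{i+1}-p_i|\le2^{j_B+1}\ell_B$. Under this constraint the differences $p_{i+1}-p_i$ range over a set of measure at most
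\[
 e^{2\ell_B}\Bigl(\int_{\R^d}e^{-|z|/2^{j_B}}\,dz\Bigr)^{q_B-1}=e^{2\ell_B}\bigl(C2^{dj_B}\bigr)^{q_B-1}.
\]
The first leaf and all these differences are unimodular coordinates on $(\R^d)^k$. Thus the expected number of clusters with a given ordered tree and given levels is at most
\begin{equation}\label{eq:hierarchy}
 N^d(C\theta)^k\prod_B2^{dj_B(q_B-1)}.
\end{equation}

\smallskip
\emph{Step 2: discrete data.} Call $B$ \emph{upper} if $j_B\ge j_0$. For the children $B_i$ of an upper vertex, numbered as in \eqref{eq:height}, put $\rho(B_i)=w(B_i)/v_{j_B}$. This is a power of $2$ between $1$ and $\delta^{-D}$.

We fix the ordered tree, the set of upper vertices, the children playing the roles of $B_1$ and $B_2$, and all the numbers $\rho$ and $\nu$. Note that $\nu(B)-1$ is the sum of $q_{B'}-1$ over the internal vertices $B'$ below or equal to $B$ with $j_{B'}\ge j_B-t$. Hence $\sum_B\nu(B)\le(t+2)k$. It follows that there are at most $P^k$ choices for these data. By the inequality of arithmetic and geometric means, it also follows that $\prod_B\Gamma(B)\le P^k$.

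Iterating \eqref{eq:height} gives $H=\prod_B\bigl(\Gamma(B)/\prod_{i\ge2}w(B_i)\bigr)$. So \eqref{eq:hierarchy} is at most
\begin{equation}\label{eq:weight}
 \frac{N^d}{H}P^k\,\theta^k\prod_B\prod_{i\ge2}\frac{2^{dj_B}}{w(B_i)},
\end{equation}
and we have to sum this expression over the levels.

\smallskip
\emph{Step 3: the upper vertices.} We proceed from the root, whose height is known. Let $B$ be an upper vertex of known height. Write $j,q,T_i,\tau_i,\rho_i$ for the quantities attached to $B$ and to its children at level $j=j_B$. By \eqref{eq:height},
\[
 H(B)=\Gamma(B)\,v_j\,2^{T_1+\dots+T_q}\big/(\rho_2\cdots\rho_q).
\]
Therefore $(T_1,\dots,T_q)$ determines $j$ and the heights of the children. Let us count these vectors.

By admissibility $1\le T_i\lesssim K$. The definition of $\tau_j$ then gives $T_i\lesssim\tau_i$ and $T_1\lesssim\tau_2$. By \eqref{eq:volume} we have $\rho_i\ge\min\{2^{T_i},\tau_i^D\}$, so there are $O(\rho_i)$ choices of $T_i$ for each $i\ge3$. For the pair $(T_1,T_2)$ there are two cases.
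\begin{itemize}
\item If $\tau_2^D\le\rho_2$, then $T_1,T_2\lesssim\min\{K,\rho_2^{1/D}\}$. This leaves $O(\rho_2K^{(2-D)_+})$ choices.
\item Otherwise $2^{T_2}\le\rho_2$, so $T_2\lesssim\log K$. Since $B_2$ was not released, $\tau_2^{D-1}<2^{T_2}\le\rho_2$. Hence $T_1\lesssim\tau_2\le\rho_2K^{(2-D)_+}$.
\end{itemize}
In total there are at most $P^qK^{(2-D)_+}\rho_2\cdots\rho_q$ vectors. The factor of $B$ in \eqref{eq:weight} is $\prod_{i\ge2}(\delta^{-D}/\rho_i)$. If the cluster consists of $g$ grains, the upper vertices thus contribute at most
\begin{equation}\label{eq:upper}
 P^k\bigl(\delta^{-D}K^{(2-D)_+}\bigr)^{g-1}.
\end{equation}

\smallskip
\emph{Step 4: the grains.} Consider a grain with $\kappa$ points, whose height is now known. A vertex with $q$ children at a level $j<j_0$ has the factor $(\sigma^{-d}\max\{1,2^{dj}\})^{q-1}$ in \eqref{eq:weight}. As $K\lesssim r^d$, the sum of this factor over $-2K\le j<j_0$ is at most $(Pr^d)^{q-1}$.

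Suppose that some vertex of the grain has a negative level. That level is determined by the other levels and by the height, and the factor of that vertex is at most $P^{q-1}$. Including $\theta^\kappa$, the contribution of the grain is then at most $P^\kappa\theta^2(\theta r^d)^{\kappa-2}$. If no level is negative, the contribution is at most $P^\kappa\theta(\theta r^d)^{\kappa-1}$, and $\kappa>k_0$ because the grain is hard. By \eqref{eq:small} and the choice of $k_0$, in both cases it is at most
\[
 P^\kappa\theta^2K^{-\varepsilon(\kappa-2)/4}.
\]
Multiplying over the grains, and using \eqref{eq:upper} and \eqref{eq:small}, we bound the sum of \eqref{eq:weight} by
\[
 \frac{N^d\theta^2}{H}P^kK^{-3\varepsilon(g-1)/2}K^{-\varepsilon(k-2g)/4}.
\]
This implies \eqref{eq:count}.
\end{proof}

From now on $X$ is a fixed set satisfying the conclusion of Proposition~\ref{prop:clusters}, and probabilities refer to $Y$.

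\subsection{Two deterministic estimates}
The \emph{collar} at level $j$ of $B\in\CC_j$ is the set $\{x:2^j/8\le\dist(x,B)\le2^j/4\}$. The collars at a given level are disjoint. Let $J(x)$ be the set of levels $j\ge-2K$ at which $x\in\R^d$ lies in a collar. Then
\begin{equation}\label{eq:far}
 j\in J(x)\quad\Longrightarrow\quad\dist(x,B)\ge2^j/8\ \text{ for all }B\in\CC_j .
\end{equation}
For $j\in J(x)$ with $j\ge j_0$, put $\tau_j(x)=\tau_j(B)$, where $B$ is the cluster whose collar contains $x$. Although a single $\tau_j(x)$ can be of order $K$, their sum is not much larger.

\begin{lemma}\label{lem:tau}
For every $x\in\R^d$ we have $\sum_{j\in J(x),\,j\ge j_0}\tau_j(x)\lesssim K\log K$.
\end{lemma}

\begin{proof}
Let $j_0\le j<l$ be elements of $J(x)$ with $l-j\ge t$. We show that $\tau_j(x)\lesssim l-j$. If $\tau_j(x)>1$, there is $C\in\CC_j$ with $T_j(C)\ge\tau_j(x)$ and $\dist(x,C)\le4K2^j<2^l/8$. By \eqref{eq:far}, a cluster containing $C$ is released at some level $l'\in[j,l)$. Its rarity at that level is at least $\tau_j(x)-d(l'-j)$ and at most $D\log_2K$. This gives the desired bound.

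In each residue class modulo $t$, apply the bound to consecutive elements of $J(x)$, and use $\tau_j\le K$ for the last one. Each class contributes $O(K)$.
\end{proof}

\begin{lemma}\label{lem:windows}
There is $\gamma_1=\gamma_1(d)$, independent of $\gamma$, with the following property. If $C$ is a cluster with highest child $C_1$, then $|W(C_1)|\le(\log K)^{\gamma_1}w(C_1)$. Moreover, for each $x\in C$,
\[
 \sum_{B\ni x}W(B)\subseteq(\log K)^{\gamma_1}W(C_1),
\]
where the Minkowski sum is over the proper subclusters of $C$ containing $x$.
\end{lemma}

\begin{proof}
Let $C$ be formed at level $j$. The windows in the sum belong to distinct levels $l\le j$. Those with $l<j_0$ add up to a cube of half-side $O(\sigma\min\{1,2^j\}\log K)$. If $j<j_0$ we also have $w(C_1)=|W(C_1)|$, and we are done.

Let $j\ge j_0$, and let $B$ be a proper subcluster with exit level $l\ge j_0$. A neighbour of $B$ at level $l$ is either released or a proper subcluster of $C$. Proper subclusters have height at most $H(C_1)$. Therefore
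\begin{equation}\label{eq:taubound}
 \tau_l(B)\le\min\bigl\{K,\ T_j(C_1)+d(j-l)+D\log_2K\bigr\}.
\end{equation}
For $B=C_1$ this gives $\tau_j(C_1)^Dv_j\lesssim(\log K)^DH(C_1)$, and the first claim follows from \eqref{eq:volume}.

In general \eqref{eq:taubound} gives $\tau_l(B)\lesssim(1+j-l)\tau_j(C_1)\log K$. Each half-side of $W_l(\tau)$ has the form $\max\{\sigma,\mu(l,\tau)\}$, where
\[
 \delta2^l\le\mu(l,\tau)\le\max\{1,\tau/\tau'\}^2\,2^{l-j}\mu(j,\tau')
\]
whenever $\delta2^l\ge\sigma$, and the second inequality holds for all $j_0\le l\le j$. Thus the terms $\mu$ add up to $O((\log K)^2)$ times the corresponding half-side of $W(C_1)$. The term $\sigma$ prevails only if $\delta2^l<\sigma$, hence for $O(\log K)$ levels.
\end{proof}

\section{Copies of a cluster in the target}\label{sec:copies}

We now justify the meaning given to the height. In a copy of a cluster, each subcluster may be shifted within its window, suitably rotated and shrunk.

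\begin{definition}
Fix a cluster $C$ and an orthogonal matrix $O$. A map $z:C\to\R^d$ \emph{fits} in a set $Z$ if there are vectors $\omega_B\in O\,W(B)/\nu(B)$, one for each proper subcluster $B$ of $C$, such that
\[
 z(x)+\sum_{B\ni x}\omega_B\in Z\qquad\text{for all }x\in C .
\]
Given a box $R$, we say that $z$ \emph{$R$-fits} in $Z$ if $z+\omega_C$ fits for some $\omega_C\in OR/\nu(C)$.
\end{definition}

\begin{lemma}\label{lem:fit}
If $\gamma$ is large enough, the following holds for every cluster $C$, every $O$, every $K^2$-Lipschitz map $z:C\to\R^d$ and every box $R$.
\begin{enumerate}
\item The probability that $z$ does not $R$-fit in $Y$ is at most $\exp(-|R|/H(C))$.
\item Assume that $C$ is not a singleton and that $|R|\ge H(C)$. Let $U$ be a ball whose radius is at most $K^{-4}$ times the smallest half-side of $R$. Then the probability that $z$ does not $R$-fit in $Y\setminus U$ is at most
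\[
 \exp\bigl(-\nu(C)(\log K)^2|R|/H(C)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By rotation invariance we take $O$ to be the identity. For a singleton (1) is clear. We argue by induction. Let $C$ be formed at level $j$ from $C_1,\dots,C_q$, and write $\nu=\nu(C)$.

A translate of $z$ fits if and only if its restriction to each $C_i$ does $W(C_i)$-fit. These events are increasing, and increasing events of a Poisson process are positively correlated (Harris inequality, \cite[Theorem 20.4]{LP}). Using (1) for the children and $1-e^{-s}\ge\frac12\min\{1,s\}$, each translate fits with probability at least
\[
 p=2^{-q}\prod_{i=1}^q\frac{w(C_i)}{H(C_i)}=2^{-q}\,\frac{\Gamma(C)w(C_1)}{H(C)}.
\]

The image under $z$ of a piece has diameter at most $K^32^{j-t}\le2^j/K^2$. Let $W'=2(\log K)^{\gamma_1}W(C_1)$. By Lemma~\ref{lem:windows}, the event that $z+\omega$ fits depends only on $Y\cap(S+\omega)$, where $S$ is a union of $\nu$ translates of $W'$. The same lemma gives $|W'|\le(\log K)^{\gamma_2}w(C_1)$, with $\gamma_2=\gamma_2(d)$. We fix $\gamma=\gamma_2+3$.

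Let $s_i$ and $R_i$ be the half-sides of $W'$ and of $R/\nu$. Consider the points $\omega$ of the lattice $\prod_is_i\Z$ that lie in $R/\nu$. Each set $S+\omega$ meets at most $5^d\nu^2$ sets of the same family, itself included. We can therefore select $M$ pairwise disjoint ones, with
\[
 M\ge\frac{\prod_i(2\lfloor R_i/s_i\rfloor+1)}{5^d\nu^2}\ge\frac{|R|}{5^d\nu^{d+2}|W'|}.
\]
They give independent trials, and $Mp\ge2\nu(\log K)^2|R|/H(C)$. This proves (1).

For (2) it suffices to check that $U$ meets at most $M/2$ of the selected sets. Let $\varrho$ be its radius. Comparing volumes, $U$ meets $O(\prod_i(1+\varrho/s_i))$ of them. Their proportion is thus at most
\[
 C\nu^2\prod_i\frac{s_i+\varrho}{s_i+R_i}.
\]
Since $\nu\le K$, we have $R_i\ge K^3\varrho$, and every factor is at most $1$. If $s_i\le\varrho$ for some $i$, the product is at most $2K^{-3}$. Otherwise it is at most $2^d\nu^d|W'|/|R|$. This is $O(\nu^{-3}(\log K)^{-3})$, because $|R|\ge H(C)\ge\Gamma(C)w(C_1)$. In both cases the proportion tends to zero.
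\end{proof}

The position, the shape and the rotation with which a cluster has to be fitted will depend on $Y$. We therefore discretize all three and use a union bound.

Fix a base point $a(B)$ in every cluster $B$. Let $\mathcal A$ be the set of matrices in $K^{-2}\Z^{d\times d}$ of norm at most $K^2$. For each $A\in\mathcal A$ fix a singular value decomposition
\begin{equation}\label{eq:svd}
 Ax=\sum_{i=1}^d\lambda_i(e_i\cdot x)\,b_i,\qquad\lambda_1\ge\dots\ge\lambda_d\ge0,
\end{equation}
and let $O_A$ be the orthogonal matrix with columns $b_1,\dots,b_d$.

Let $C$ be formed at level $j'$ and released at level $j$. Note that a released cluster is never a singleton. Choose points $p_1=a(C),p_2,\dots,p_\nu$, one in each piece. A \emph{template} for $C$ is a $K^2$-Lipschitz map $z:C\to\R^d$ which on the $s$-th piece has the form $z(x)=z_s+M_s(x-p_s)$, where
\[
 z_1\in K^{-4}2^j\Z^d,\qquad z_s-z_1\in K^{-7}2^{j'-t}\Z^d,\qquad M_s\in K^{-7}\Z^{d\times d},\quad|M_s|\le K^2 .
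\]
The template is \emph{near} a point $y$ if $|z_1-y|\le K^32^j$. At most $K^{O(\nu(C))}$ templates are near a given point.

Let $x,y\in\Z^d\cap[-N,2N]^d$ and $j\ge j_0$. At most one cluster $C$ released at level $j$ satisfies $\dist(x,C)\le2^j/2$. If there is none, set $V_j(x,y)=0$. Otherwise, let $V_j(x,y)$ be the least integer $1\le V\le V_*:=\lfloor1/(2\delta)\rfloor$ such that
\begin{quote}
for every $A\in\mathcal A$, every template for $C$ near $y$ does $W_j(\tau_j(C)+V)$-fit in $Y\setminus B(y,K^{-6}2^j)$, with the rotation $O_A$.
\end{quote}
If there is no such integer, set $V_j(x,y)=V_*$.

\begin{proposition}\label{prop:voids}
With high probability, for all $x,y\in\Z^d\cap[-N,2N]^d$,
\[
 \max_jV_j(x,y)<V_*\qquad\text{and}\qquad\sum_jV_j(x,y)\lesssim K\log K .
\]
\end{proposition}

\begin{proof}
Let $C$ be as above and $\tau=\tau_j(C)$. By \eqref{eq:volume} and \eqref{eq:release},
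\[
 |W_j(\tau+V)|\ge V\tau^{D-1}v_j\ge VH(C).
\]
Lemma~\ref{lem:fit}(2) and a union bound give, for every integer $V\ge1$,
\[
 \PP\bigl(V_j(x,y)>V\bigr)\le K^{O(\nu(C))}e^{-\nu(C)(\log K)^2V}\le e^{-2V}.
\]
Hence $\mathbb E\,e^{V_j(x,y)}\lesssim1$.

The variable $V_j(x,y)$ depends only on the points of $Y$ whose distance from $y$ lies between $K^{-6}2^j$ and $K^42^j$. These annuli are disjoint when $j$ runs through a residue class modulo $t$, so the corresponding variables are independent. Their sum therefore exceeds $\beta K$ with probability at most $e^{CK-\beta K}$. There are at most $e^{CK}$ choices of $x$, $y$ and the class. For a large constant $\beta$, with high probability all these sums are at most $\beta K$. Since $\beta K<V_*$ and $t\lesssim\log K$, both claims follow.
\end{proof}

\section{Construction of the embedding}\label{sec:embedding}

We build a smooth map $F:\R^d\to\R^d$ that sends the hard points into $Y$. It is the identity plus one vector field for each cluster. The next lemma provides these fields and explains the shape of the windows: only one component of the displacement interacts at first order with a given matrix.

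\begin{lemma}\label{lem:bump}
Let $B$ be a cluster with exit level $l$, let $A$ be as in \eqref{eq:svd}, and let $\omega=\sum_i\omega_ib_i$. There is a smooth field $u:\R^d\to\R^d$, equal to $\omega$ where $\dist(\cdot,B)\le2^l/8$ and to $0$ where $\dist(\cdot,B)\ge2^l/4$, such that
\[
 |\nabla^ku|\lesssim\nu(B)|\omega|2^{-kl}\quad(k=0,1,2),\qquad|\langle A,\nabla u\rangle|\lesssim|A|\,|\omega_1|2^{-l}.
\]
\end{lemma}

\begin{proof}
By mollification we get a function $\chi$, equal to $1$ and to $0$ on the two sets in the statement, with $|\nabla^k\chi|\lesssim2^{-kl}$ for $k\le3$. Write $\partial_i$ for the derivative along $e_i$. Put $\psi(x)=\chi(x)\,e_1\cdot(x-a(B))$ and
\[
 u=\omega_1\chi\,b_1+\sum_{i=2}^d\omega_i\Bigl(\partial_1\psi\;b_i-\frac{\lambda_i}{\lambda_1}\,\partial_i\psi\;b_1\Bigr),
\]
with the convention $0/0=0$. This field takes the prescribed values. The mixed derivatives of $\psi$ cancel in $\langle A,\nabla u\rangle=\sum_i\lambda_i\,b_i\cdot\partial_iu$, which therefore equals $\lambda_1\omega_1\partial_1\chi$.

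If $B$ is formed at level $l'<l$, its pieces have diameter at most $2^{l'}$ and are connected by gaps of length at most $2^{l'+1}$. Hence $|x-a(B)|\lesssim\nu(B)2^l$ on the support of $\chi$, and this is also true for a singleton. The bounds on $\nabla^ku$ follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We work on the event of Proposition~\ref{prop:voids} and prove \eqref{eq:goal}.

\smallskip
\emph{Step 1: placing the hard points.} We treat the released clusters one at a time, in order of decreasing release level. Treating $C$ means adding to the current map a field $u_B$ from Lemma~\ref{lem:bump} for each subcluster $B$ of $C$. The \emph{level} of $u_B$ is the exit level $l$ of $B$.

The displacements will satisfy $\nu(B)|\omega|\lesssim2^l$, so that
\begin{equation}\label{eq:crude}
 |\nabla^ku_B|\lesssim2^{(1-k)l}\qquad(k=0,1,2).
\end{equation}
Fields of the same level have disjoint supports. By Proposition~\ref{prop:clusters}, at every stage the current map is thus $O(K)$-Lipschitz and at uniform distance $o(N)$ from the identity.

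Let $C$ be formed at level $j'$ and released at level $j$, and let $F_C$ be the map just before $C$ is treated. All the fields of level at least $j+t$ have already been chosen. Let $A_C\in\mathcal A$ be a matrix nearest to the gradient of their sum at $a(C)$.

The fields of level at most $j$ chosen so far vanish within distance $2^j/2$ of $C$. On that neighbourhood, \eqref{eq:crude} gives $|\nabla^2F_C|\lesssim2^{-j}$. In particular $\nabla F_C$ oscillates by $O(K2^{-t})$ on the convex hull of each piece. Round $F_C(p_1)$, the differences $F_C(p_s)-F_C(p_1)$ and the gradients $\nabla F_C(p_s)$ to the grids in the definition of a template. Call $z$ the resulting map on $C$, and put $\varphi=z-F_C$.

We have $|\varphi(a(C))|\lesssim K^{-4}2^j$. On each piece $\varphi$ is $O(K^{-7})$-Lipschitz, and on the whole of $C$ we have $|\varphi-\varphi(a(C))|\lesssim K^{-6}2^{j'-t}$. Since the pieces are $2^{j'-t}$-separated, $\Lip(\varphi)\lesssim K^{-6}$. In particular $z$ is a template.

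Let $V(C)\ge1$ be the least integer such that $z$ does $W_j(\tau_j(C)+V(C))$-fit in $Y$, with the rotation $O_{A_C}$. It exists and is smaller than $V_*$, by Proposition~\ref{prop:voids} applied to lattice points nearest to $a(C)$ and $F_C(a(C))$. Let $(\omega_B)$ be vectors realizing the fit.

The rounding error can be absorbed in the windows. Put $\omega'_C=\varphi(a(C))$. If $B$ is a proper subcluster with parent $B'$, put $\omega'_B=\varphi(a(B))-\varphi(a(B'))$. Then $\varphi(x)=\sum_{B\ni x}\omega'_B$ for $x\in C$. Moreover $|\omega'_B|\lesssim K^{-4}2^l$, where $l$ is the exit level of $B$. Writing $W(C)=W_j(\tau_j(C)+V(C))$, we obtain
\begin{equation}\label{eq:amplitude}
 \omega_B+\omega'_B\in2\,O_{A_C}W(B)/\nu(B)\qquad\text{for every subcluster $B$ of $C$.}
\end{equation}
Let $u_B$ be the field of Lemma~\ref{lem:bump} for the matrix $A_C$ and the vector $\omega_B+\omega'_B$. Then \eqref{eq:crude} holds.

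Since the members of each $\CC_l$ are $2^l$-separated, $u_B$ vanishes on $C\setminus B$ and on all the clusters treated before $C$. So the earlier points do not move, and $x\in C$ is now sent to $z(x)+\sum_{B\ni x}\omega_B\in Y$. At the end we obtain a smooth map $F$ that sends all the hard points into $Y$, with $\sup|F-\id|=o(N)$.

\smallskip
\emph{Step 2: the gradient of $F$.} We show that $\sup|\nabla(F-\id)|=o(1)$. Fix $x\in\R^d$, and let $G_l$ be the gradient at $x$ of the sum of the fields of level $l$. At most one field contributes to $G_l$, and $G_l=0$ unless $l\in J(x)$.

No cluster is released below $j_0$. By \eqref{eq:far}, $J(x)$ thus contains at most two levels $l<j_0$. For these, \eqref{eq:amplitude} gives $|G_l|\lesssim\sigma=o(1)$. From now on all levels are at least $j_0$, and we may assume that $J(x)$ contains one of them.

Let $\bar x,\bar y$ be lattice points nearest to $x$ and $F(x)$. Suppose that $x$ is in the collar of a cluster $C$ released at level $l$. The fields added from the treatment of $C$ onwards have level at most $l$, so $|F(x)-F_C(x)|\lesssim2^l$. Also $|F_C(x)-F_C(a(C))|\lesssim K^22^l$. Hence the template used for $C$ is near $\bar y$, and $V(C)\le V_l(\bar x,\bar y)$.

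For $l\in J(x)$ set
\[
 \eta_l=2^{-l}+\delta\bigl(\tau_l(x)+V_l(\bar x,\bar y)\bigr).
\]
Lemma~\ref{lem:tau} and Proposition~\ref{prop:voids} give
\begin{equation}\label{eq:budget}
 E:=\sum_l\eta_l\lesssim r^{-1}+\delta K\log K\lesssim K^{-\varepsilon/(2D)}\log K .
\end{equation}
Suppose that $G_l\ne0$ comes from a subcluster $B$ of a cluster $C$ released at level $j\ge l$. By \eqref{eq:amplitude} and Lemma~\ref{lem:bump},
\begin{equation}\label{eq:onelevel}
 |G_l|^2\lesssim\eta_l,\qquad|\langle A_C,G_l\rangle|\lesssim|A_C|\,\eta_l .
\end{equation}
Since $|x-a(C)|\lesssim K2^j$, the definition of $A_C$ and \eqref{eq:crude} yield
\begin{equation}\label{eq:frame}
 \sum_{l'\ge j+t}G_{l'}=A_C+O(K^{-2}).
\end{equation}
The points of $B$ belong to a member of $\CC_{l'}$ for every $l'\le j$, and $\dist(x,B)\le2^l/4$. By \eqref{eq:far}, the set $J(x)$ has no element in $(l+1,j]$. Therefore the levels $l'\in(l,j+t)$ with $G_{l'}\ne0$ are among the $t+1$ elements of $J(x)$ that follow $l$.

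Let $Z=\max_h|\sum_{l\ge h}G_l|$. We expand
\[
 \Bigl|\sum_{l\ge h}G_l\Bigr|^2=\sum_{l\ge h}|G_l|^2+2\sum_{l\ge h}\Bigl\langle G_l,\sum_{l'>l}G_{l'}\Bigr\rangle
\]
and split each inner sum at the corresponding level $j+t$. The terms with $l'<j+t$ contribute $O(tE)$ in total, by the previous observation and $2|G_l||G_{l'}|\le|G_l|^2+|G_{l'}|^2$. For the other terms we use \eqref{eq:frame} and \eqref{eq:onelevel}, noting that $|A_C|\le Z+1$. We get
\[
 Z^2\lesssim(t+Z)E+K^{-1}.
\]
By \eqref{eq:budget} this forces $Z=o(1)$, uniformly in $x$.

\smallskip
\emph{Step 3: placing the easy points.} We claim that with high probability the following holds. For every $k\le k_0$ and all $z_1,\dots,z_k\in\sigma\Z^d\cap[0,N]^d$, there is $\omega$ with $|\omega|\le\sigma r$ such that each ball $B(z_i+\omega,\sigma)$ meets $Y$.

By the Harris inequality, a given $\omega$ works with probability at least $(c\sigma^d)^{k_0}$. Among the $\omega\in\sigma\Z^d$ with $|\omega|\le\sigma r$ we can select $cr^d$ for which the unions of the balls are pairwise disjoint. A given tuple thus fails with probability at most $\exp(-K^{1+\varepsilon/2}/P)$. There are at most $e^{CK}$ tuples, and the claim follows.

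Set $f=F$ on the hard points. For an easy grain $\{x_1,\dots,x_k\}$, round $F(x_i)$ to a point $z_i\in\sigma\Z^d$, take $\omega$ from the claim, and choose $f(x_i)\in Y\cap B(z_i+\omega,\sigma)$. Then $|f-F|\lesssim\sigma r$ on $X$, while distinct grains are at distance larger than $r$. Within an easy grain $f-F$ oscillates by $O(\sigma)$, while the distances exceed $1$. Hence $f-F$ is $O(\sigma)$-Lipschitz on $X$. Together with Steps 1 and 2, this proves \eqref{eq:goal}.
\end{proof}

We conclude with the statement about Poisson processes.

\begin{proof}[Proof of Corollary~\ref{cor:poisson}]
After dilating the two processes, we may assume that both have unit intensity. If $f:X\to Y$ is a Lipschitz injection, then for some integer $L$ we have $\Lip(f)\le L$ and $|f(x)|\le L(1+|x|)$ on $X$. For every $n\ge1$, the map $f/L$ is then a $1$-Lipschitz injection of $X\cap[0,n^{1/d}]^d$ into $(Y/L)\cap B(0,Cn^{1/d})$. For fixed $L$ and large $n$, the latter set satisfies the assumption of Proposition~\ref{prop:lower} with $\Lambda=CL^d$. Letting $n\to\infty$, the event has probability zero for each $L$.

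For the second assertion, fix a small $\varepsilon>0$ and take $L_\pm=(\log R)^{(1\pm2\varepsilon)/d}$. Condition on the numbers $n\approx R^d$ and $m\approx L_\pm^dR^d$ of points in the two cubes, and rescale both cubes to $[0,1]^d$. Theorem~\ref{thm:lower}, applied with Lipschitz constant $1$, gives $L(R)\ge L_-$ with high probability. For $d\le3$, Theorem~\ref{thm:main}(2) gives $L(R)\le L_+$ with high probability.
\end{proof}

\end{document}
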